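\documentclass[11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Ct}{\widetilde C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Vector fields on rational (quasi-)elliptic surfaces]
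{A direct proof of the classification of rational (quasi-)elliptic surfaces with global vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stadlmayr's classification of rational elliptic and quasi-elliptic surfaces with global vector fields in characteristic different from $2$, including their fibers, connected automorphism schemes, moduli, and contractions to weak del Pezzo surfaces. The proof uses neither the classification of weak del Pezzo surfaces with vector fields nor that of their anti-canonical models. It rests on three divisibility conditions for derivations of a Weierstra{\ss} equation and on a single surface of index $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational surface with a relatively minimal genus-one fibration is a blow-up of the plane in nine points, and usually no vector field survives so many blow-ups. Those that do survive form the Lie algebra of the connected automorphism scheme $\Aut^0$. In positive characteristic this group scheme can be non-reduced, so the exceptional surfaces cannot all be detected by their automorphism groups. We work over an algebraically closed field $k$ of characteristic $p\neq2$, where $p=0$ is allowed.

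Vector fields on elliptic surfaces were studied by Rudakov and Shafarevich \cite{RS76,RS78} and by Martin \cite{Martin}, and automorphism groups of rational genus-one surfaces by Dolgachev and Martin \cite{DM}. The classification below is due to Stadlmayr \cite{Sta}. Her proof starts from the classification of weak del Pezzo surfaces with vector fields by Martin and Stadlmayr \cite{MS}, which contains the Jacobian case. It takes equations and group scheme actions from their classification of RDP del Pezzo surfaces with vector fields \cite{MSrdp}, and then treats nine types of surfaces in turn by comparing configurations of negative curves. The purpose of this article is to prove the theorem directly, without these two classifications.

The symbols $1A$--$1I$ denote the weak del Pezzo surfaces of degree $1$ defined by the equations in Table \ref{tab:eq}; the names are those of \cite{MS}. We write $m\Sigma$ for a fiber of multiplicity $m$ and Kodaira--N\'eron type $\Sigma$.

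\begin{MainTheorem}[Stadlmayr]
Let $f\colon Z\to\PP^1$ be a rational (quasi-)elliptic surface over $k$. Then $h^0(Z,T_Z)\neq0$ precisely in the following two cases.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $f$ has a section and $Z$ appears in Table \ref{tab:A}.
\item $f$ has no section and $Z$ appears in Table \ref{tab:B}.
\end{enumerate}
Every row occurs, and its surfaces are blow-ups of weak del Pezzo surfaces of degree $1$ with global vector fields, of each type listed under $\Gamma$.
\end{MainTheorem}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
No. & $\Gamma$ & Fibers & $\Aut_Z^0$ & $h^0(T_Z)$ & Moduli & $p$\\
\hline\hline
$1_{\rm e}$ & $1A$ & ${\rm I}_0^*+{\rm I}_0^*$ & $\Gm$ & 1 & 1-dimensional & $\neq2$\\
$2_{\rm e}$ & $1B$ & ${\rm IV}^*+{\rm IV}$ & $\Gm$ & 1 & unique & $\neq2,3$\\
$2_{\rm q}$ & $1B$ & ${\rm IV}^*+{\rm IV}$ & $\Gm$ & 1 & unique & $3$\\
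$3_{\rm e}$ & $1C$ & ${\rm III}^*+{\rm III}$ & $\Gm$ & 1 & unique & $\neq2$\\
$4_{\rm e}$ & $1D$ & ${\rm II}^*+{\rm II}$ & $\Gm$ & 1 & unique & $\neq2,3$\\
$5_{\rm e}$ & $1E$ & ${\rm I}_3^*+{\rm II}$ & $\mu_3$ & 1 & unique & $3$\\
$6_{\rm e}$ & $1F$ & ${\rm III}^*+{\rm II}$ & $\mu_3$ & 1 & unique & $3$\\
$7_{\rm e}$ & $1G$ & ${\rm I}_9+{\rm II}$ & $\mu_3$ & 1 & unique & $3$\\
$8_{\rm e}$ & $1H$ & ${\rm II}^*$ & $\Ga$ & 1 & unique & $3$\\
$8_{\rm q}$ & $1I$ & ${\rm II}^*$ & $\Ga\rtimes\Gm$ & 2 & unique & $3$\\
\hline
\end{tabular}
\caption{The Jacobian surfaces.}\label{tab:A}
\end{table}

\begin{table}[H]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
No. & $\Gamma$ & Index & \begin{tabular}{c}Multiple\\ fiber\end{tabular} & \begin{tabular}{c}Reducible\\ fibers\end{tabular} & $\Aut_Z^0$ & $h^0(T_Z)$ & Moduli & $p$\\
\hline\hline
$1$ & \begin{tabular}{c}$1B$, $1E$, $1F(1)$,\\ $1G(1)$, $1I(2)$\end{tabular} & $3$ & $3{\rm II}$ & ${\rm II}^*$ & $\mu_3$ & 1 & unique & 3\\
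$2$ & $1C$, $1F(2)$ & $3$ & $3{\rm III}^*$ & ${\rm III}^*+{\rm I}_2$ & $\mu_3$ & 1 & unique & 3\\
$3$ & $1D$ & $5$ & $5{\rm II}^*$ & ${\rm II}^*$ & $\mu_5$ & 1 & unique & 5\\
$4$ & $1F(3)$ & $3$ & $3{\rm III}^*$ & ${\rm III}^*$ & $\mu_3$ & 1 & 1-dimensional & 3\\
$5$ & $1G(2)$ & \begin{tabular}{c}$m>1$,\\ $3\nmid m$\end{tabular} & $m{\rm I}_9$ & ${\rm I}_9$ & $\mu_3$ & 1 & \begin{tabular}{c}unique if $m=2$,\\ else $\varphi(m)/2$ classes\end{tabular} & 3\\
$6_{\rm e}$ & $1H$ & $3$ & $3{\rm II}^*$ & ${\rm II}^*$ & $\Ga$ & 1 & 1-dimensional & 3\\
$6_{\rm q}$ & $1I(1)$ & $3$ & $3{\rm II}^*$ & ${\rm II}^*$ & $\Ga$ & 1 & unique & 3\\
\hline
\end{tabular}
\caption{The non-Jacobian surfaces.}\label{tab:B}
\end{table}

The subscripts e and q stand for elliptic and quasi-elliptic. Table \ref{tab:A} lists the singular fibers of the elliptic surfaces and the reducible fibers of the quasi-elliptic ones. The numbers in parentheses specify the center of the blow-up, as in Table \ref{tab:adm}. ``1-dimensional'' means that the surfaces are parametrized by a curve on which each isomorphism class appears finitely often. In No.~5, the classes correspond to primitive $m$-th roots of unity up to inversion, and $\varphi$ is Euler's function.

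\begin{Corollary}[\cite{Sta}]
Every rational (quasi-)elliptic surface $Z$ over $k$ has $h^0(Z,T_Z)\leq2$. If $p\notin\{3,5\}$ and $h^0(Z,T_Z)\neq0$, then $Z$ is Jacobian and $\Aut_Z^0\cong\Gm$.
\end{Corollary}

As in \cite{DM,Sta}, we write $Z$ as the blow-up of a weak del Pezzo surface $\Xt$ of degree $1$ in a torsion point. The difficulty is that a vector field on the anti-canonical model $X$ need not lift to $\Xt$. Three observations shorten the argument.
\begin{enumerate}
\item No exact lifting criterion is needed. A vector field on $\Xt$ is tangent to the $(-2)$-curves, and this gives three divisibility conditions (Lemma \ref{lem:div}). They already force the equation of $X$ to be of one of the nine types.
\item Existence of a vector field is in doubt only for $1E$, $1F$, and $1G$, where the group is $\mu_3$. These three surfaces, and also $1B$, are contractions of one blow-up of $1I$, as the multiplicities of a ${\rm II}^*$-fiber show (Lemma \ref{lem:five}). Vector fields descend along contractions, so this proves existence. It also gives all the identifications in No.~1.
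\item For Nos.~2, 4, $6_{\rm e}$, and $6_{\rm q}$, the fibration is given by one formula \eqref{eq:pencil}, from which the fibers can be read off.
\end{enumerate}

Several ingredients are not new. The nine equations agree with those of \cite{Sta} up to coordinates, and Proposition \ref{prop:adm} is the stabilizer computation of \cite{Sta}, carried out for all types at once. The pencil \eqref{eq:pencil} is used there for $1H$ and $1I$. Studying $\Aut_X$ through equations, and liftability through fixed points on blow-ups, is the method of \cite{MSrdp}. Restricting singular fibers by a vector field on the base, as in Lemma \ref{lem:div}(b), goes back to \cite{RS76,RS78,Martin}. Lemma \ref{lem:minusone} is in Laface and Testa \cite[\S1]{LT}, and Proposition \ref{prop:halphen} is Halphen's construction in the form of \cite[Theorem 4.2]{DM}. We include proofs of both.

Section \ref{sec:gen} contains the standard material. We prove part (A) in Section \ref{sec:A} and part (B) in Section \ref{sec:B}.

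\begin{Remark}
The hypothesis $p\neq2$ enters with the shape of equation \eqref{eq:W} and is used throughout. We make no claims in characteristic $2$.
\end{Remark}

\section{Generalities: genus-one fibrations, anti-canonical models, and automorphisms}\label{sec:gen}

\subsection{Rational genus-one fibrations and their \texorpdfstring{$(-1)$}{(-1)}-curves}

A \emph{rational (quasi-)elliptic surface} is a smooth projective rational surface $Z$ with a relatively minimal fibration $f\colon Z\to\PP^1$ whose general fiber is integral of arithmetic genus one. It is \emph{elliptic} if that fiber is smooth, and \emph{quasi-elliptic} otherwise.

We use the following standard facts; see \cite[Chapter 4]{CDL} or \cite[\S2]{DM}. Write $K=K_Z$. There is at most one multiple fiber $mF_0$, and $F_0\sim-K$. If there is none, we put $m=1$ and let $F_0$ be any fiber. The \emph{index} $m$ equals $1$ if and only if $f$ has a section, in which case $Z$ is called \emph{Jacobian}. Thus $-K$ is nef, $K^2=0$, and $f$ is given by $|-mK|$. In particular, isomorphisms of surfaces respect the fibrations. The $(-2)$-curves are exactly the components of the reducible fibers, which have the usual Kodaira--N\'eron types. If the fiber over $b$ has $e_b$ components, then
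\begin{equation}\label{eq:rank}
\textstyle\sum_b(e_b-1)\leq\operatorname{rank}(K^\perp/\mathbb ZK)=8.
\end{equation}

Since $K^2=0$, there is a $(-1)$-curve $E$ on $Z$. The lattice $\langle E,K\rangle$ is unimodular, so $\Pic Z=\langle E,K\rangle\oplus\Lambda$, where $\Lambda$ is its orthogonal complement, an even lattice of rank $8$. The classes $e$ with $e^2=K.e=-1$ are exactly
\[
E_v=E+v+\tfrac12v^2K,\qquad v\in\Lambda.
\]

\begin{Lemma}\label{lem:minusone}
If $(E+v).R\geq0$ for every $(-2)$-curve $R$, then $E_v$ is the class of a $(-1)$-curve.
\end{Lemma}

\begin{proof}
By Riemann--Roch and nefness of $-K$, the class $E_v$ is effective. Since $-K.E_v=1$, we can write $E_v\sim E'+V$, where $E'$ is integral with $-K.E'=1$ and $V\geq0$ is supported on fibers. The hypothesis gives $E_v.V\geq0$, and adjunction gives $E'^2\geq-1$. Hence
\[
-1=E_v^2=E'^2+E'.V+E_v.V
\]
forces $E'^2=-1$ and $E'.V=E_v.V=0$. Then $V^2=0$, so $V$ is numerically proportional to $-K$. Now $E'.V=0$ gives $V=0$.
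\end{proof}

\subsection{Weak del Pezzo surfaces of degree 1 and Halphen's construction}

Let $\Xt$ be a weak del Pezzo surface of degree $1$, that is, $-K_{\Xt}$ is nef and $K_{\Xt}^2=1$. By \cite{Dem} (see also \cite[Chapter 0]{CDL}), its anti-canonical model is a hypersurface
\begin{equation}\label{eq:W}
X=\{y^2=W\}\subset\PP(1,1,2,3),\qquad W=x^3+a_2x^2+a_4x+a_6,
\end{equation}
with coordinates $s,t,x,y$ and forms $a_i\in k[s,t]$ of degree $i$. The surface $X$ has at worst rational double points (RDPs). The map $\pi\colon\Xt\to X$ is its minimal resolution and contracts exactly the $(-2)$-curves. Conversely, every surface \eqref{eq:W} with at worst RDPs arises in this way. The minimal resolution of an RDP is obtained by repeatedly blowing up singular points, and only RDPs appear along the way \cite{Lip}.

By a \emph{change of coordinates} we mean a linear change of $s,t$ together with a translation $x\mapsto x+r$ by a quadratic form $r\in k[s,t]$. In all coordinates,
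\begin{equation}\label{eq:min}
W\text{ is squarefree and involves both $s$ and $t$.}
\end{equation}
Indeed, $X$ is normal, and $y^2=x^3+c_1t^2x^2+c_2t^4x+c_3t^6$ is not an RDP. We write $\Delta\in k[s,t]$ for the discriminant of $W$ with respect to $x$.

The anti-canonical curves $C$ on $X$ are cut out by linear forms in $s,t$. They are Weierstra{\ss} cubics with common origin $Q=[0:0:1:1]$, and they are singular exactly over the zeros of $\Delta$. The smooth locus $C^0$ is a group, isomorphic to $\Ga$ if $C$ is cuspidal and to $\Gm$ if $C$ is nodal. It lies in the smooth locus of $X$, so we also regard it as a subset of $\Xt$. The \emph{type} of $C$ is the Kodaira--N\'eron type of $\Ct=\pi^*C$.

\begin{Proposition}\label{prop:halphen}
If $P\in C^0$ has finite order $m$, then $\Bl_P\Xt$ is a rational (quasi-)elliptic surface of index $m$, with a fiber $mF_0$ such that $F_0\cong\Ct$. The normal bundle of $F_0$ is the pullback of $\cO_C(Q-P)$. Conversely, the contraction of any $(-1)$-curve on a rational (quasi-)elliptic surface is of this form.
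\end{Proposition}

\begin{proof}
Blowing up $Q$ resolves $|-K_{\Xt}|$ and gives a Jacobian surface whose fibers are the curves $\Ct$. Let $P\in C^0\setminus\{Q\}$ and $Z=\Bl_P\Xt$. The strict transform $F_0\cong\Ct$ is anti-canonical and has the stated normal bundle $N$. As RDPs are rational singularities, $H^i(N^n)=H^i(\cO_C(nQ-nP))$, and these groups vanish unless $nP=0$ in $C^0$. The sequences
\[
0\to\cO_Z((n-1)F_0)\to\cO_Z(nF_0)\to N^n\to0
\]
show that $h^0(nF_0)=1$ and $h^1(nF_0)=0$ as long as $n$ is smaller than the order of $P$. If $n$ equals the order, they show that $h^0(nF_0)=2$ and that some member of $|nF_0|$ misses $F_0$. This complete base point free pencil defines $f\colon Z\to\PP^1$ with $f_*\cO_Z=\cO_{\PP^1}$, so its general fiber is integral \cite[Chapter 7]{Bad}. Since $K$ has degree zero on all fiber components, $f$ has genus one and is relatively minimal.

Conversely, let $Z$ have index $m$, and contract a $(-1)$-curve $E$ to a point $P\in\Xt$. Then $-K_{\Xt}$ is nef of square $1$. If $m=1$, then $|-K|$ is a pencil, so $P=Q$. Otherwise $P\neq Q$, and $F_0+E$ is the total transform of the unique $\Ct$ through $P$. The point $P$ lies on no $(-2)$-curve, because $-K$ is nef. It is a smooth point of $\Ct$, because $E\not\subset F_0$. So $P\in C^0$. By the first paragraph, its order is the least $n$ with $h^0(nF_0)=2$, which is $m$.
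\end{proof}

In particular, the $(-2)$-curves on $\Xt$ correspond to the $(-2)$-curves on $Z$ that miss $E$.

\subsection{Automorphism schemes and blow-ups}

We use Blanchard's Lemma in the following form (\cite[Theorem 7.2.1]{Bri}, \cite[\S2.1]{Martin}). For a birational morphism $S'\to S$ of normal projective surfaces, the action of $\Aut^0_{S'}$ descends to $S$, and the resulting map $\Aut^0_{S'}\to\Aut^0_S$ is a closed immersion.

\begin{Lemma}\label{lem:aut}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $P\in\Xt$, we have $\Aut^0_{\Bl_P\Xt}=\Stab(P)^0$, where the stabilizer is taken in $\Aut^0_{\Xt}$.
\item The closed subgroup scheme $\Aut^0_{\Xt}\subseteq\Aut_X$ contains every smooth connected subgroup of $\Aut_X$.
\item $\Aut_X$ is the group scheme of changes of coordinates that fix $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An action lifts to the blow-up of an invariant subscheme, since blowing up commutes with flat base change. This gives one inclusion in (a). For the other, the normal bundle of the exceptional curve has no sections, so this curve is an isolated reduced point of the Hilbert scheme. Every connected group scheme therefore preserves it, and so fixes $P$. Part (b) holds because a smooth group preserves the reduced singular locus at each step of the resolution.

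For (c), note that $\cO_X(1)=\omega_X^{-1}$. Hence, over any $k$-algebra, automorphisms of $X$ are graded automorphisms of the anti-canonical ring modulo the grading action of $\Gm$. A graded automorphism is linear in $s,t$, sends $x\mapsto\alpha x+r(s,t)$ and $y\mapsto\beta y+g(s,t,x)$, and multiplies $y^2-W$ by $\beta^2$. Thus $g=0$ and $\beta^2=\alpha^3$. A unique element of $\Gm$, namely $\alpha/\beta$, normalizes it to $\alpha=\beta=1$.
\end{proof}

\section{Consequences for vector fields and the Jacobian case}\label{sec:A}

Put $\fg=H^0(\Xt,T_{\Xt})$. By Lemma \ref{lem:aut}, the elements of $\fg$ are derivations
\[
D=L+q\,\partial_x\quad\text{of }k[s,t,x]\quad\text{with }DW=0,
\]
where $L$ is a linear vector field in $s,t$ and $q\in k[s,t]$ is a quadratic form. This shape is preserved by changes of coordinates. The equation $DW=0$ reads
\begin{equation}\label{eq:D}
La_2=-3q,\qquad La_4=-2qa_2,\qquad La_6=-qa_4.
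\end{equation}
We call $L$ \emph{scalar} if $L=\lambda(s\partial_s+t\partial_t)$ for some $\lambda\in k$.

\subsection{Divisibility conditions}

\begin{Lemma}\label{lem:div}
Let $D=L+q\partial_x$ satisfy $DW=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Delta\neq0$ and $L$ is scalar, then $D=0$.
\end{enumerate}
Assume that $D\in\fg$. Let $\ell\in k[s,t]$ be a non-zero linear form, and let $\xi=x+r$ be a translate of $x$.
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item If $\ell\mid\Delta$, then $\ell\mid D\ell$; that is, $\ell$ is an eigenvector of $L$.
\item If $W\in(\ell,\xi)^2$, then $\ell\mid D\xi$.
\item If $W-\xi^3\in(\ell,\xi)^4$, then $\ell^2\mid D\xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Euler's formula, $DW=0$ becomes $6\lambda W=(2\lambda x-q)\,\partial_xW$. Since $W$ and $\partial_xW$ are coprime in $k(s,t)[x]$, the cubic $W$ divides $2\lambda x-q$. So $\lambda=0$ and $q=0$.

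For the other parts we may assume $\ell=t$ and $\xi=x$. In the chart $s=1$, the vector field $\delta$ given by $D$ satisfies
\[
\delta t=(Dt-t\,Ds)|_{s=1},\qquad \delta x=(q-2x\,Ds)|_{s=1}.
\]
It is tangent to every $(-2)$-curve, since the normal bundle has no sections. Hence the valuation $\nu$ of such a curve satisfies $\nu(\delta\phi)\geq\nu(\phi)$ for every rational function $\phi$. If the curve lies over a singular point of $X$, the maximal ideal of that point consists of the germs with $\nu>0$. So $\delta$ vanishes at all singular points of $X$.

(b) The curve $t=0$ has a singular point. There, either $X$ is singular or $dt$ vanishes. In both cases $\delta t$ vanishes at this point, so $t\mid Dt$.

(c) The origin is a singular point of $X$, so $\delta x$ vanishes there.

(d) Blow up the origin. In the chart $x=tx_1$, $y=ty_1$, the equation becomes $y_1^2=tx_1^3+t^2(\cdots)$, which is again singular at the origin. A $(-2)$-curve over this point has $\nu(x)>\nu(t)>0$. From $\nu(\delta x)\geq\nu(x)$ we get $\nu(q(1,t))\geq\nu(x)>\nu(t)$, so $t^2\mid q$.
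\end{proof}

\subsection{Equations of the anti-canonical models}

Table \ref{tab:eq} defines the nine types. Each equation gives a surface with only RDPs. If $\Delta\neq0$, the singularities and the types of the curves $t=0$ and $s=0$ are given by Tate's algorithm \cite{Tate}. In the two cases with $\Delta=0$, the singularities are the normal forms $y^2=x^3+t^4$, $y^2=x^3+s^2$, and $y^2=x^3+t^5$, and all curves $C$ are cuspidal. The last two columns are explained in Subsection \ref{sub:groups}.

\begin{table}[H]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Type & $p$ & $W$ & $\Delta$ up to $k^\times$ & RDPs & $t=0$, $s=0$ & $d$ & $\Aut^0_{\Xt}$\\
\hline\hline
$1A$ & $\neq2$ & $x^3+c_1stx^2+c_2s^2t^2x+c_3s^3t^3$ & $s^6t^6$ & $2D_4$ & ${\rm I}_0^*$, ${\rm I}_0^*$ & 1 & $\Gm$\\
$1B$ & $\neq2$ & $x^3+s^2t^4$ & $3s^4t^8$ & $E_6+A_2$ & ${\rm IV}^*$, ${\rm IV}$ & 2 & $\Gm$\\
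$1C$ & $\neq2$ & $x^3+st^3x$ & $s^3t^9$ & $E_7+A_1$ & ${\rm III}^*$, ${\rm III}$ & 3 & $\Gm$\\
$1D$ & $\neq2,3$ & $x^3+st^5$ & $s^2t^{10}$ & $E_8$ & ${\rm II}^*$, ${\rm II}$ & 5 & $\Gm$\\
$1E$ & $3$ & $x^3+stx^2+t^6$ & $s^3t^9$ & $D_7$ & ${\rm I}_3^*$, ${\rm II}$ & 1 & $\mu_3$\\
$1F$ & $3$ & $x^3+st^3x+t^6$ & $s^3t^9$ & $E_7$ & ${\rm III}^*$, ${\rm II}$ & 3 & $\mu_3$\\
$1G$ & $3$ & $x^3+s^2x^2+st^3x+t^6$ & $s^3t^9$ & $A_8$ & ${\rm I}_9$, ${\rm II}$ & 3 & $\mu_3$\\
$1H$ & $3$ & $x^3+t^4x+st^5$ & $t^{12}$ & $E_8$ & ${\rm II}^*$, ${\rm I}_0$ & -- & $\Ga$\\
$1I$ & $3$ & $x^3+st^5$ & $0$ & $E_8$ & ${\rm II}^*$, ${\rm II}$ & 5 & $\Ga\rtimes\Gm$\\
\hline
\end{tabular}
\caption{The nine types. In $1A$, the cubic $x^3+c_1x^2+c_2x+c_3$ has distinct roots.}\label{tab:eq}
\end{table}

\begin{Proposition}\label{prop:eq}
If $\fg\neq0$, then in suitable coordinates $W$ appears in Table \ref{tab:eq}.
\end{Proposition}

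\begin{proof}
Let $0\neq D\in\fg$. As $W$ is squarefree, $\Delta=0$ is possible only if $W$ is an inseparable irreducible cubic over $k(s,t)$, that is, $p=3$ and $a_2=a_4=0$. Below, monomials may carry a coefficient.

\smallskip\noindent\emph{Case 1: $p\neq3$.}
Arrange $a_2=0$. Then $q=0$ and $La_4=0$ by \eqref{eq:D}. By Lemma \ref{lem:div}(a), $L$ is not scalar. Put it in Jordan form. Then $\Delta$ is a monomial by Lemma \ref{lem:div}(b). So is $a_4$: since $p=0$ or $p\geq5$, a diagonal $L$ has distinct eigenvalues on the five quartic monomials, and a Jordan block acts on quartics as a single Jordan block.

Now $-27a_6^2=\Delta+4a_4^3$. A sum of two non-proportional monomials of the same degree is not a square, because its roots with $st\neq0$ have multiplicity $1$ or a power of $p$. Hence $a_4^3$ and $a_6^2$ are scalar multiples of one monomial $s^it^{12-i}$. We may assume $i\leq6$, and $i>0$ by \eqref{eq:min}. If $a_4\neq0$, then $3\mid i$, and if $a_6\neq0$, then $2\mid i$. The values $i=6,4,3,2$ give $1A$, $1B$, $1C$, $1D$.

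\smallskip\noindent\emph{Case 2: $p=3$ and $\Delta=0$.}
Here $W=x^3+a_6$, and $L=\lambda(s\partial_s+t\partial_t)$ by Lemma \ref{lem:div}(b). Write $da_6=h\,(s\,dt-t\,ds)$. The linear map $a_6\mapsto h$ kills cubes and sends
\[
s^5t,\ s^4t^2,\ s^2t^4,\ st^5\quad\text{to}\quad s^4,\ -s^3t,\ st^3,\ -t^4.
\]
So $h$ determines $W$ up to translation of $x$, and $h\neq0$ by \eqref{eq:min}. For each linear factor $\ell$ of $h$ there is a translate $\xi=x+r$ with $W\in(\ell,\xi)^2$; for $\ell=t$ this holds because $a_6$ has no term $s^5t$. By Lemma \ref{lem:div}(c), $\ell$ divides $D\xi=q+2\lambda r$.

Suppose that $h$ has four distinct factors $\ell$. If $\lambda=0$, they all divide $q$, so $D=0$, a contradiction. If $\lambda\neq0$, we first translate $x$ so that $q=0$. Then $\ell\mid r$, so $W\in(\ell,x)^2$ and $\ell^2\mid a_6$ for all four factors. This is impossible for a non-zero sextic.

We may therefore assume $t^2\mid h$. As $h$ has no term $s^2t^2$, we get $t^3\mid h$. In suitable coordinates $h=st^3$ or $h=-t^4$, which gives $1B$ or $1I$.

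\smallskip
In the remaining cases, $p=3$ and
\[
\Delta=a_2^2a_4^2-a_4^3-a_2^3a_6\neq0.
\]
As in \cite{RS76}, we may assume $D^3=0$ or $D^3=D$. Indeed, cubing is a Frobenius-linear endomorphism of the span of $D,D^3,D^9,\ldots$ in $\fg$, so it kills or fixes a non-zero vector. If $D^3=0$, then $L$ is nilpotent. If $D^3=D$, then $D$ is diagonalizable with eigenvalues in $\mathbb F_3$, and we can choose $s,t,x$ to be eigenvectors, which makes $q=0$. Since $L$ is not scalar, three cases remain, up to scaling $D$ and changing coordinates. In each of them $\Delta$ is a monomial by Lemma \ref{lem:div}(b).

\smallskip\noindent\emph{Case 3: $L$ is a non-zero multiple of $t\partial_s$.}
Here $\Delta$ is proportional to $t^{12}$, and $a_2=at^2$ with $a\in k$ by \eqref{eq:D}. The formula for $\Delta$ gives $t^4\mid a_4^3$, so $t^2\mid a_4$. If $a\neq0$, a translation of $x$ makes $a_4=0$. Then $\Delta=-a^3t^6a_6$ forces $W\in k[t,x]$, contradicting \eqref{eq:min}.

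So $a_2=0$, and after scaling $t$ and $D$ we have $a_4=t^4$ and $L=t\partial_s$. By \eqref{eq:D}, $\partial_sa_6=-t^3q$, so $a_6$ has no terms $s^5t$ and $s^4t^2$. Translating $x$ by $r$ adds $r^3+t^4r$ to $a_6$, and a suitable $r$ removes the terms $s^6$, $s^3t^3$, and $t^6$. Now $a_6=bs^2t^4+cst^5$ and $q=-2bst-ct^2$. Lemma \ref{lem:div}(d) for $(\ell,\xi)=(t,x)$ gives $b=0$. This is $1H$.

\smallskip\noindent\emph{Case 4: $D=s\partial_s-t\partial_t$.}
The equation $DW=0$ means that
\[
W=x^3+c_1stx^2+c_2s^2t^2x+c_3s^3t^3+b_1^3s^6+b_2^3t^6.
\]
If $c_1\neq0$, translate $x$ by a multiple of $st$ to make $c_2=0$. Then $\Delta=-c_1^3s^3t^3a_6$, so $a_6$ is a monomial. This gives $1A$ or, possibly after exchanging $s$ and $t$, $1E$.

If $c_1=0$, then $W\in(s,\xi)^2$ for $\xi=x+b_2t^2$. By Lemma \ref{lem:div}(c), $s$ divides $D\xi=-2b_2t^2$, so $b_2=0$. By symmetry $b_1=0$, and we get $1A$.

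\smallskip\noindent\emph{Case 5: $D=t\partial_t$.}
The equation $DW=0$ means that
\[
W=\xi^3+as^2x^2+(bs^4+cst^3)x,\qquad \xi=x+r,\quad r=r_0s^2+r_1st+r_2t^2,
\]
and we have $D\xi=r_1st+2r_2t^2$. Suppose that $c=0$. Then $W\in(s,\xi)^2$, so $r_2=0$ by Lemma \ref{lem:div}(c). Hence $x\in(s,\xi)$ and $W-\xi^3\in(s,\xi)^4$, so $r_1=0$ by Lemma \ref{lem:div}(d). This contradicts \eqref{eq:min}.

So $c\neq0$. The monomial $\Delta$ is congruent to $-c^3s^3t^9$ modulo $s^6$, and hence equal to it. In particular, $W(s,0,x)$ has a multiple root. Translating $x$ by a multiple of $s^2$, we move this root to $x=0$, so that $b=r_0=0$. The equation $\Delta=-c^3s^3t^9$ now says
\[
a^2(c^2t^6-ar^3)=0.
\]
If $a\neq0$, scale $s$ and $t$ to make $a=c=1$. Then $r^3=t^6$, which is $1G$. If $a=0$, then $W-\xi^3=cst^3x\in(t,\xi)^4$, so $r_1=0$ by Lemma \ref{lem:div}(d). This is $1C$ if $r_2=0$, and $1F$ otherwise.
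\end{proof}

\subsection{Liftable actions}\label{sub:groups}

With $d$ as in Table \ref{tab:eq}, the formula
\begin{equation}\label{eq:Gm}
[s:t:x:y]\mapsto[\lambda^ds:\lambda^{-1}t:x:y]
\end{equation}
defines a subgroup $\Gm\subseteq\Aut_X$ for $1A$--$1D$ and $1I$, and a subgroup $\mu_3\subseteq\Aut_X$ for $1E$--$1G$. For $1H$ and $1I$, write $W=x^3+\varepsilon t^4x+st^5$ with $\varepsilon=1$ and $\varepsilon=0$, respectively. Then
\begin{equation}\label{eq:Ga}
[s:t:x:y]\mapsto[s-(b^3+\varepsilon b)t:t:x+bt^2:y]
\end{equation}
defines a subgroup $\Ga\subseteq\Aut_X$. By Lemma \ref{lem:aut}(b), the groups $\Gm$ and $\Ga$ lift to $\Xt$. For $\mu_3$ we use the following surface.

\begin{Lemma}\label{lem:five}
Let $p=3$, and let $Z_1$ be the blow-up of the surface of type $1I$ in $P=[1:1:0:1]$. Then $Z_1$ has a non-zero vector field, its multiple fiber is $3{\rm II}$, and its only reducible fiber has type ${\rm II}^*$. It is also a blow-up of each of the surfaces $1B$, $1E$, $1F$, and $1G$. In particular, these surfaces have $\fg\neq0$.
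\end{Lemma}

\begin{proof}
The subgroup $\mu_3\subset\Gm$ fixes $P$, so it acts on $Z_1$. The point $P$ is a smooth point of the curve $s=t$, which has type ${\rm II}$. So $P$ has order $3$ and the multiple fiber is $3{\rm II}$. The curves $R_1,\dots,R_8$ over the $E_8$-singularity lie in another fiber, which must have type ${\rm II}^*$. By \eqref{eq:rank}, this is the only reducible fiber. Write it as $R_0+\sum n_iR_i\sim-3K$. Its multiplicities are
\[
\begin{array}{ccccccccccccccc}
1&-&2&-&3&-&4&-&5&-&6&-&4&-&2\\[-1mm]
&&&&&&&&&&|&&&&\\[-1mm]
&&&&&&&&&&3&&&&
\end{array}
\]
Let $E$ be the exceptional curve over $P$. As the $E_8$-lattice is unimodular, $R_1,\dots,R_8$ is a basis of $\Lambda$ and has a dual basis $v_1,\dots,v_8$ in $\Lambda$. We have
\[
(E+v_i).R_j=\delta_{ij}\quad(1\leq j\leq8),\qquad (E+v_i).R_0=3-n_i.
\]
By Lemma \ref{lem:minusone}, each of the four indices $i\geq1$ with $n_i\leq3$ gives a $(-1)$-curve $E_{v_i}$. The $(-2)$-curves that miss it are obtained by deleting $R_i$ and $R_0$ from the diagram if $n_i=2$, and by deleting only $R_i$ if $n_i=3$. This leaves $E_7$ or $D_7$ for $n_i=2$, and $E_6+A_2$ or $A_8$ for $n_i=3$. By Blanchard's Lemma, the four contractions have non-zero vector fields. By Proposition \ref{prop:eq}, they are of types $1F$, $1E$, $1B$, and $1G$.
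\end{proof}

\begin{Proposition}\label{prop:groups}
For each type, $\Aut^0_{\Xt}$ is the group in Table \ref{tab:eq}, acting by \eqref{eq:Gm} and \eqref{eq:Ga}.
\end{Proposition}

\begin{proof}
We first bound $\fg$ by Lemma \ref{lem:div}. Let $D\in\fg$.
\begin{itemize}
\item For $1A$--$1G$ with $\Delta\neq0$, we have $st\mid\Delta$, so $L$ is diagonal by (b). The generator $D_0=d\cdot s\partial_s-t\partial_t$ of \eqref{eq:Gm} is not scalar. Subtracting a multiple of $D_0$ and applying (a), we get $\fg\subseteq kD_0$.
\item For $1B$ with $p=3$, $L$ is scalar by (b), and $st^2\mid q$ by (c) and (d). So $q=0$ and $\dim\fg\leq1$.
\item For $1I$, $L$ is scalar by (b), and $t^2\mid q$ by (d). So $\dim\fg\leq2$.
\item For $1H$, we have $t^2\mid q$ by (d), and \eqref{eq:D} gives $Lt=0$ and $Ls=-q/t$. So $\dim\fg\leq1$.
\end{itemize}
Outside $1E$--$1G$, the group $G=\Aut^0_{\Xt}$ thus contains the listed smooth connected group, and the latter has dimension at least $\dim\fg$. Hence the two are equal.

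For $1E$--$1G$, Lemma \ref{lem:five} gives $\fg=kD_0$. The group $G$ acts on this line by a character $\chi$. From $D_0^3=D_0$ we get $\chi^2=1$, so $\chi=1$ because $G$ is connected. Thus the points of $G$, over any $k$-algebra, commute with $D_0$ and preserve its eigenspaces. They have the form
\[
(s,t,x)\mapsto(\alpha s,\ \beta t,\ x+\gamma n),
\]
where $n=st$ for $1E$, and $n=s^2$ for $1F$ and $1G$. In the first case, the coefficients of $stx^2$, $s^2t^2x$, and $t^6$ in $W$ give $\alpha\beta=1$, $\gamma=0$, and $\beta^6=1$. In the second, those of $st^3x$, $s^3t^3$, and $t^6$ give $\alpha\beta^3=1$, $\gamma=0$, and $\beta^6=1$. So $G$ is a non-trivial connected subgroup scheme of $\mu_6$, and it is the group $\mu_3$ of \eqref{eq:Gm}.
\end{proof}

\subsection{Proof of Main Theorem (A)}

By Proposition \ref{prop:halphen}, the Jacobian surfaces are the blow-ups $Z=\Bl_Q\Xt$. Their fibers are the curves $\Ct$, and $Z$ is elliptic if and only if $\Delta\neq0$. Changes of coordinates fix $Q$, so $\Aut^0_Z=\Aut^0_{\Xt}$ by Lemma \ref{lem:aut}. Propositions \ref{prop:eq} and \ref{prop:groups} now give the rows of Table \ref{tab:A}.

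Each row other than $1_{\rm e}$ is defined by a single equation. In type $1A$, all smooth fibers are isomorphic to the elliptic curve $y^2=x^3+c_1x^2+c_2x+c_3$. An isomorphism $(x,y)\mapsto(u^2x+c,u^3y)$ of two such curves extends to the surfaces by $(x,y)\mapsto(u^2x+cst,u^3y)$. So the surfaces in No.~$1_{\rm e}$ are classified by $j\in k$. \qed

\section{Strategy and proof of Main Theorem (B)}\label{sec:B}

Following \cite{Sta}, we call a point $P\in C^0$ \emph{admissible} if it has finite order $m>1$ and $\Stab(P)^0$ is non-trivial. By Proposition \ref{prop:halphen} and Lemma \ref{lem:aut}(a), the non-Jacobian surfaces with vector fields are exactly the blow-ups $Z=\Bl_P\Xt$ in admissible points. The multiple fiber of $Z$ is $m\Ct$, and $\Aut^0_Z=\Stab(P)^0$, which also determines $h^0(Z,T_Z)$. We first list the admissible points. It then remains to find the other reducible fibers and the isomorphisms among the blow-ups.

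\subsection{Admissible points}

For $u\in k^\times$, put $P_u=[1:0:u^2:u^3]$. Let $\iota$ be the involution $y\mapsto-y$.

\begin{Proposition}\label{prop:adm}
The admissible points are those in Table \ref{tab:adm}. Where indicated, they form one orbit under $\Aut(\Xt)$.
\end{Proposition}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c||c|}
\hline
$\Gamma$ & $p$ & $P$ & Type of $C$ & $m$ & $\Stab(P)^0$ & One orbit & No.\\
\hline\hline
$1B$ & 3 & $[s:1:0:\pm s]$, $s\neq0$ & ${\rm II}$ & 3 & $\mu_3$ & yes & 1\\
$1E$, $1F(1)$, $1G(1)$ & 3 & $[0:1:0:\pm1]$ & ${\rm II}$ & 3 & $\mu_3$ & yes & 1\\
$1I(2)$ & 3 & $t\neq0$, $y\neq0$ & ${\rm II}$ & 3 & $\mu_3$ & yes & 1\\
\hline
$1C$ & 3 & $P_u$ & ${\rm III}^*$ & 3 & $\mu_3$ & yes & 2\\
$1F(2)$ & 3 & $P_u$, $u=\pm1$ & ${\rm III}^*$ & 3 & $\mu_3$ & yes & 2\\
$1D$ & 5 & $P_u$ & ${\rm II}^*$ & 5 & $\mu_5$ & yes & 3\\
$1F(3)$ & 3 & $P_u$, $u\neq\pm1$ & ${\rm III}^*$ & 3 & $\mu_3$ & & 4\\
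$1G(2)$ & 3 & torsion points $\neq Q$ on $t=0$ & ${\rm I}_9$ & $3\nmid m$ & $\mu_3$ & & 5\\
$1H$ & 3 & $P_u$ & ${\rm II}^*$ & 3 & $\Ga$ & & $6_{\rm e}$\\
$1I(1)$ & 3 & $P_u$ & ${\rm II}^*$ & 3 & $\Ga$ & yes & $6_{\rm q}$\\
\hline
\end{tabular}
\caption{Admissible points. The last column is justified in the next three subsections.}\label{tab:adm}
\end{table}

\begin{proof}
We find the points of $C^0\setminus\{Q\}$ with non-trivial connected stabilizer. Their orders then follow from $C^0\cong\Ga$ or $C^0\cong\Gm$.

\smallskip\noindent\emph{Points with $t=0$.}
Set $s=1$. The curve is $y^2=x^3$, except in type $1G$, where it is $y^2=x^3+x^2$. The action \eqref{eq:Ga} is trivial on it, and \eqref{eq:Gm} becomes $(x,y)\mapsto(\lambda^{-2d}x,\lambda^{-3d}y)$. For $1G$ this action of $\mu_3$ is trivial. For the other types it is $P_u\mapsto P_{\lambda^{-d}u}$, so the stabilizer is given by $\lambda^d=1$, and the action is transitive if the group is $\Gm$. The identity component of this stabilizer is $\mu_p$ if $p\mid d$, and trivial otherwise. This gives the lower part of the table. In $1F(2)$, $\iota$ exchanges the two points.

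\smallskip\noindent\emph{Points with $t\neq0$, types $1A$--$1G$.}
Set $t=1$. Then \eqref{eq:Gm} becomes
\[
(s,x,y)\mapsto(\lambda^{d+1}s,\ \lambda^2x,\ \lambda^3y),
\]
so the connected stabilizer is non-trivial if and only if $(d+1)s=x=3y=0$. If the origin lies on $X$, it is the cusp of its curve $C$ and is excluded. As $d+1\in\{2,3,4,6\}$, there is no other solution unless $p=3$. Let $p=3$. For $1B$ we get the points $(s,0,\pm s)$ with $s\neq0$, which $\Gm$ and $\iota$ permute transitively. For the other types we get $s=x=0$. This gives only the origin for $1A$ and $1C$, and the two points $y=\pm1$, exchanged by $\iota$, for $1E$--$1G$. All these stabilizers are $\mu_3$.

\smallskip\noindent\emph{Points with $t\neq0$, types $1H$ and $1I$.}
Solving for $s$ identifies the chart $t=1$ with the $(x,y)$-plane. There $\Ga$ acts freely by translation of $x$, so $1H$ has no admissible points in this chart. For $1I$, the action is $(x,y)\mapsto(\lambda^2x+b,\lambda^3y)$. The line $y=0$ consists of the cusps of the curves $C$. Its complement is the orbit of $(0,1)$, whose stabilizer is $\mu_3$.
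\end{proof}

\subsection{Cases No.~1, 3, and 5}

By Lemma \ref{lem:five}, $Z_1$ is a blow-up of each of $1B$, $1E$, $1F$, $1G$, and $1I$. Each center is admissible and lies on a curve of type ${\rm II}$, because the multiple fiber of $Z_1$ is $3{\rm II}$. On each of the five surfaces such points form one orbit. So all blow-ups in the upper part of Table \ref{tab:adm} are isomorphic to $Z_1$. This is No.~1.

In Nos.~3, 5, $6_{\rm e}$, and $6_{\rm q}$, the multiple fiber has nine components, so it is the only reducible fiber by \eqref{eq:rank}. In Nos.~3 and $6_{\rm q}$ the centers form one orbit, so the surface is unique.

In No.~5, the centers of order $m$ are the primitive $m$-th roots of unity in $C^0\cong\Gm$, and $\iota$ acts on them by inversion. Conversely, an isomorphism between the blow-ups in $P$ and $P'$ restricts to an automorphism of $\Ct$ that matches the normal bundles of the two curves $F_0$. It acts on $\Pic^0\Ct\cong\Pic^0C\cong\Gm$ as the identity or as inversion. By Proposition \ref{prop:halphen}, the normal bundles correspond to $\cO_C(Q-P)$ and $\cO_C(Q-P')$, so $P'=P^{\pm1}$. Hence there is one class for $m=2$, and there are $\varphi(m)/2$ classes for $m>2$.

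\subsection{Cases No.~2 and 4}\label{sub:pencil}

Let $X$ be of type $1F$, $1H$, or $1I$, and let $Z=\Bl_{P_u}\Xt$. Since $p=3$ and $W\equiv x^3$ modulo $t^3$, we have on $X$
\[
(y-u^3s^3)(y+u^3s^3)\equiv(x-u^2s^2)^3\pmod{t^3}.
\]
The second factor does not vanish at $P_u$. So both $y-u^3s^3$ and $t^3$ vanish to order at least $3$ at $P_u$, and they span the pencil $|-3K|$. The chart $t=1$ of $X$ is smooth, and it is the complement in $Z$ of $F_0$ and the exceptional curve. Hence, up to finitely many points, the non-multiple fibers are the affine curves
\begin{equation}\label{eq:pencil}
y=u^3s^3+\tau,\qquad\text{that is,}\qquad (us+\sigma)^6=W(s,1,x),\qquad \tau=\sigma^3\in k.
\end{equation}

Now take type $1F$, where $W(s,1,x)=x^3+sx+1$. Let $w^3=u^2$ and substitute $z=x+1-(us+\sigma)^2+ws$. Then \eqref{eq:pencil} becomes
\begin{equation}\label{eq:cubic}
z^3+sz+Bs=As^2,\qquad A=u\sigma+w,\quad B=\sigma^2-1,
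\end{equation}
where $A^3=u^2(u\tau+1)$ and $B^3=\tau^2-1$. If $A\neq0$, this is a Weierstra{\ss} cubic, so it is irreducible. If $A=0$ and $B\neq0$, it is linear in $s$ with coprime coefficients, so it is again irreducible. If $A=B=0$, it is $z(z^2+s)=0$. Its two components cross transversally, so the fiber has type ${\rm I}_2$. This last case occurs for exactly one $\tau$ if $u=\pm1$, and for none otherwise. So the reducible fibers are ${\rm III}^*+{\rm I}_2$ for $1F(2)$, and ${\rm III}^*$ for $1F(3)$.

\smallskip\noindent\emph{Uniqueness in No.~2.}
The centers $1F(2)$ form one orbit, so it suffices to identify an admissible blow-up $Z$ of $1C$ with this surface. Let $E$ be the exceptional curve, and let $R$ be the curve over the $A_1$-singularity. By \eqref{eq:rank}, $R$ lies in a fiber $R+R'\sim-3K$ with two components, and this is the only reducible fiber besides $3{\rm III}^*$. The class $E-R$ has intersection numbers $2$ and $1$ with $R$ and $R'$, and it meets the components of $F_0$ as $E$ does. By Lemma \ref{lem:minusone}, $E_{-R}$ is a $(-1)$-curve. The $(-2)$-curves that miss it form an $E_7$-configuration, so its contraction has type $1F$. The fibers of $Z$ show that the center is of type $1F(2)$.

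\smallskip\noindent\emph{Moduli in No.~4.}
For $AB\neq0$, the substitution $z'=Az$, $s'=-A^2s$ turns \eqref{eq:cubic} into $s'^2+z's'+ABs'=z'^3$. In characteristic $3$, this curve has $j=(AB)^{-3}$. With $\theta=u\tau$, we get
\[
1/j=(\theta+1)(\theta^2-u^2).
\]
This is a function on the affine line of non-multiple fibers, and it depends only on $Z$. Its only critical point is $\theta=-u^2$, with value $-u^2(u^2-1)^2$. This value is an invariant of $Z$, so each isomorphism class occurs for at most six values of $u$.

\subsection{Cases No.~\texorpdfstring{$6_{\rm e}$ and $6_{\rm q}$}{6e and 6q}}

Here $W(s,1,x)=x^3+\varepsilon x+s$. With $z=x-(us+\sigma)^2$, the fiber \eqref{eq:pencil} becomes
\[
z^3+\varepsilon z+\varepsilon(us+\sigma)^2+s=0.
\]
For $1I$, where $\varepsilon=0$, this is a rational curve, so $Z$ is quasi-elliptic. For $1H$, where $\varepsilon=1$, it is a Weierstra{\ss} cubic whose $z$-derivative is $1$, so $Z$ is elliptic.

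It remains to find the moduli in No.~$6_{\rm e}$. Every $(-1)$-curve $E_v$ satisfies $E_v.F_0=1$, so it misses the components of $F_0$ of multiplicity greater than $1$. These components form a basis of $\Lambda$. Hence $v=0$, and the exceptional curve is the only $(-1)$-curve on $Z$. An isomorphism between the blow-ups in $P_u$ and $P_{u'}$ therefore descends to an automorphism of $X$ sending $P_u$ to $P_{u'}$. By Lemma \ref{lem:aut} and Proposition \ref{prop:groups}, $\Aut_X$ is of finite type and its reduced identity component is $\Ga$, which fixes every $P_u$. So the orbits are finite, and each isomorphism class occurs for finitely many $u\in k^\times$.

This establishes all entries of Table \ref{tab:B}. Distinct rows differ in their multiple or reducible fibers, or in being elliptic or quasi-elliptic, so they have no surface in common. \qed

\end{document}
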